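\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thmn}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Dim}{Dim}

\title{Averaged gradients and slow points of Weierstrass functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donaire, Llorente and Nicolau proved that a natural class of Weierstrass series in $\R^d$ are nowhere differentiable and have bounded difference quotients on a null set of Hausdorff dimension $d$. We give a short real-variable proof, which uses no harmonic extension and no stopping time. We also shorten the proof of their companion theorem on harmonic gradients.
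\end{abstract}

\section{Introduction and main results}

The series $\sum b^{-n}\cos(2\pi b^nx)$, $b>1$, is the borderline member of the family introduced by Weierstrass: if the coefficients decayed at a faster geometric rate, the sum would be continuously differentiable. Hardy \cite{Ha} showed in 1916 that it has a finite derivative at no point. It does belong to the \textbf{Zygmund class} $\Lambda_*(\R)$. In general, $\Lambda_*(\R^d)$ is formed by the bounded continuous functions on $\R^d$ whose second differences
$$
\Delta^2_hf(x)=f(x+h)+f(x-h)-2f(x)
$$
are $O(|h|)$, uniformly in $x$. Such functions retain a trace of differentiability, which is measured by the set of \emph{slow points}
$$
\D(f)=\Big\{x\in\R^d:\ \limsup_{h\to0}\frac{|f(x+h)-f(x)|}{|h|}<\infty\Big\}.
$$
We write $m_d$ for Lebesgue measure and $\Dim$ for Hausdorff dimension. The size of $\D(f)$ for a general Zygmund function is described by the next two results.

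\medskip
\noindent\textbf{Theorem A} (Makarov \cite{Ma}). \emph{If $f\in\Lambda_*(\R)$, then $\D(f)$ meets every interval in a set of dimension $1$.}

\medskip
\noindent\textbf{Theorem B} (Donaire, Llorente and Nicolau \cite{DLN1}). \emph{If $f\in\Lambda_*(\R^d)$, then $\Dim\D(f)\ge1$. For every $d$, equality holds for some $f$.}

\medskip
Weierstrass series have many more slow points than Theorem B guarantees. Given $b>1$ and a function $\phi:\R^d\to\R$ of period $1$ in each variable, put
\begin{equation}\label{series}
f(x)=\sum_{n=0}^\infty b^{-n}\phi(b^nx).
\end{equation}
We say that $\phi$ satisfies \textbf{condition $\mathcal H$} if every unit vector $e\in\R^d$ has one of the following properties: $D_e\phi(0)\ne0$, or $t\mapsto\phi(te)$ is a nonconstant function with a global extremum at $0$. For $d=1$, Heurteaux \cite{He} proved that this condition makes $f$ nowhere differentiable. Our purpose is to give a simple proof of the main result of \cite{DLN2}. It is Theorem 3 in that paper, where it is stated for $\phi\in C^{2,\alpha}$.

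\begin{thmn}\label{main}
Let $b>1$, let $\phi\in C^2(\R^d)$ have period $1$ in each variable and satisfy condition $\mathcal H$, and let $f$ be given by \eqref{series}. Then:
\begin{enumerate}
\item $f\in\Lambda_*(\R^d)$, and $f$ is nowhere differentiable.
\item For each unit vector $e\in\R^d$,
$$
m_d\Big\{x\in\R^d:\ \limsup_{t\to0}\frac{|f(x+te)-f(x)|}{|t|}<\infty\Big\}=0 .
$$
In particular, $m_d(\D(f))=0$.
\item $\Dim(\D(f)\cap Q)=d$ for every cube $Q\subset\R^d$.
\end{enumerate}
\end{thmn}

The proof in \cite{DLN2} bounds the Hessian of the Poisson extension of $f$ from below and deduces a quasiregularity property of its gradient. Part 3 then comes from a stopping time, analysed by repeated use of Green's formula. Part 2 comes from the area function characterization of nontangential limits, and part 1 is quoted from \cite{He}.

Our proof stays in $\R^d$. Let $V(x,r)$ be the gradient at $x$ of the average of $f$ over balls of radius $r$. Fix a direction $e$ and a small $\delta>0$, and consider the function
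$$
y\mapsto e\cdot\big(V(y,\delta r)-V(x,r)\big),\qquad y\in B(x,r).
$$
Its mean is almost zero and its size is $O(\log(1/\delta))$. The mean of its absolute value is bounded below, because $f$ has large second differences. It therefore exceeds a fixed positive constant on a proportion of order at least $1/\log(1/\delta)$ of the ball. So $V$ can be pushed in any direction we like, at a cost which is negligible compared with every power of $\delta$. Pushing always in the same direction gives part 2, and pushing towards the origin gives part 3. Besides calculus, only Lebesgue's density theorem and the mass distribution principle are needed.

Several ingredients are not new. The plan of trapping a gradient on a Cantor set goes back to Makarov \cite{Ma}. Discrete gradients are used in \cite{DLN1}, and inward steps for vectors in both \cite{DLN1} and \cite{DLN2}. The lower bound for second differences adapts the argument of Heurteaux \cite{He}, which was also the model for the Hessian bound in \cite{DLN2}. The simplification comes from Proposition \ref{push}: it passes from second differences to inward steps directly, at one fixed ratio of scales.

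The original proof goes through a theorem on harmonic gradients, which is of independent interest. We do not need it for Theorem \ref{main}, but we include a short proof. Let $F$ be harmonic in $\R^{d+1}_+=\R^d\times(0,\infty)$, let $\|HF\|$ be the Hilbert--Schmidt norm of its Hessian, and put
$$
\kappa(t)=\sup\{y\|HF(x,y)\|:\ x\in\R^d,\ 0<y\le t\}.
$$
The gradient $\nabla F$ is \textbf{Bloch} if $\kappa$ is bounded, and \textbf{little Bloch} if $\kappa(t)\to0$ as $t\to0$. It is \textbf{weakly quasiregular} if there are an integer $N\ge2$ and a constant $\gamma\ge1$ such that
\begin{equation}\label{wqr}
\int_{W(Q)}\max_{|a|=1}|(HF)a|^2\le\gamma^2\int_{W(Q)}|(HF)e|^2
\end{equation}
for all cubes $Q\subset\R^d$ and all unit vectors $e\in\R^{d+1}$. Here $l(Q)$ is the sidelength of $Q$ and $W(Q)=Q\times[l(Q)/N,l(Q)]$. Let $\D(\nabla F)$ be the set of $x\in\R^d$ for which $\nabla F(x,y)$ stays bounded as $y\to0$, and $\D_0(\nabla F)$ the set for which it converges. The following is Theorem 1 of \cite{DLN2}.

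\begin{thmn}\label{harm}
Let $F$ be harmonic in $\R^{d+1}_+$, with $\nabla F$ weakly quasiregular, and let $Q_0\subset\R^d$ be a cube.
\begin{enumerate}
\item If $\nabla F$ is Bloch, then $\Dim(\D(\nabla F)\cap Q_0)=d$.
\item If $\nabla F$ is little Bloch, then $\Dim(\D_0(\nabla F)\cap Q_0)=d$.
\end{enumerate}
\end{thmn}

For this theorem we keep the stopping time of \cite{DLN2}. One quadratic test function replaces Lemmas 4.1--4.4 of that paper, and a single construction proves both parts.

Section 2 records two elementary lemmas. Section 3 introduces the averaged gradient, and Section 4 contains the lower bound for second differences. The proof of Theorem \ref{main} is completed in Section 5. Theorem \ref{harm} is proved in Section 6. In Section 7 we show that part 3 of Theorem \ref{main} holds even without condition $\mathcal H$. All balls and cubes are closed unless otherwise stated.

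\section{Two lemmas for Cantor-type constructions}

The first lemma is a standard estimate of Hungerford's type; see \cite[Theorem 10.5]{Po} and \cite[Lemma 1]{DLN1}.

\begin{lem}\label{cantor}
Let $0<\beta,\delta<1$ and $D>0$. For $j\ge0$, let $\F_j$ be a finite nonempty family of balls or cubes in $\R^d$, with disjoint interiors and diameters at most $D\delta^j$. Suppose that every member of $\F_{j+1}$ lies in a member of $\F_j$, and that those lying in a given $P\in\F_j$ have total volume at least $\beta\, m_d(P)$. Then $E=\bigcap_j\bigcup_{P\in\F_j}P$ satisfies
$$
\Dim E\ge d-\frac{\log(1/\beta)}{\log(1/\delta)} .
$$
\end{lem}

\begin{proof}
Give each member of $\F_0$ a mass equal to its volume. Inductively, share the mass of each set among its successors in proportion to their volumes. Then $P\in\F_j$ has mass at most $\beta^{-j}m_d(P)$. Let $\mu_j$ spread these masses uniformly over the members of $\F_j$. A subsequence of $(\mu_j)$ converges weakly to a nonzero measure $\mu$ on $E$.

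If $B$ is an open ball of radius $\rho\in(\delta^{j+1},\delta^j]$, the members of $\F_j$ which meet $B$ lie in a ball of radius $(1+D)\delta^j$. Hence $\mu(B)$ is at most a constant times $\beta^{-j}\delta^{jd}$, which is comparable to $\rho^{\,d-\log\beta/\log\delta}$. The mass distribution principle gives the result.
\end{proof}

The second says that a bounded step with a definite inward component shortens any long vector.

\begin{lem}\label{inward}
Let $0<c\le T$. If two vectors $v,v'$ satisfy $|v'-v|\le T$ and $v\cdot(v'-v)\le-c|v|$, then
$$
|v'|\le\max\{|v|-c/2,\ 2T^2/c\}.
$$
\end{lem}

\begin{proof}
If $|v|\le T^2/c$, use the triangle inequality. Otherwise $|v|>c$, and
$|v'|^2\le|v|^2-2c|v|+T^2\le(|v|-c/2)^2$.
\end{proof}

\section{Averaged gradients of Weierstrass functions}

In Sections 3--5, $b$, $\phi$ and $f$ are as in Theorem \ref{main}, and constants may depend on $b$, $\phi$ and $d$. Subtracting a constant from $\phi$, we assume that $\phi(0)=0$. The function $f$ is bounded and uniformly continuous. Its partial sums $f_n(x)=\sum_{k<n}b^{-k}\phi(b^kx)$ satisfy
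\begin{equation}\label{split}
f(x)=f_n(x)+b^{-n}f(b^nx),\qquad \|D^2f_n\|_\infty\le Mb^n ,
\end{equation}
where $M=1+\|D^2\phi\|_\infty/(b-1)$ and $D^2$ is measured in operator norm.

For a continuous function $g$, let $\A_rg(x)$ be its mean over $B(x,r)$. The function $\A_rg$ is of class $C^1$. By the divergence theorem, its gradient at $x$ is $d/r$ times the mean of $g\nu$ over $\partial B(x,r)$, where $\nu$ is the outer unit normal. Thus
\begin{equation}\label{grad}
|\nabla\A_rg(x)|\le\frac dr\,\max_{B(x,r)}|g| .
\end{equation}
We define the \textbf{averaged gradient} of $f$ by $V(x,r)=\nabla\A_rf(x)$.

\begin{prop}\label{basic}
There is $C\ge1$ such that, for $x\in\R^d$ and $0<s\le r\le1$,
\begin{align}
|f(x+h)-f(x)-h\cdot V(x,r)|&\le Cr &&\text{if } |h|\le r,\label{taylor}\\
|\A_rf(x)-f(x)|&\le Cr,\label{approx}\\
|V(y,s)-V(x,r)|&\le C\big(1+\log(r/s)\big) &&\text{if } |y-x|\le2r.\label{log}
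\end{align}
\end{prop}

\begin{proof}
Define $n=n(r)\ge0$ by $b^{-n-1}<r\le b^{-n}$. By \eqref{split} and Taylor's formula,
$$
|f(x+h)-f(x)-h\cdot\nabla f_n(x)|\le\big(M/2+2b\|f\|_\infty\big)r\qquad\text{if }|h|\le r .
$$
Applying \eqref{grad} to the difference between $f$ and this affine approximation, we see that $V(x,r)-\nabla f_{n(r)}(x)$ is uniformly bounded. This gives \eqref{taylor}, and \eqref{approx} follows by averaging in $h$. For \eqref{log} it remains to note that
$$
|\nabla f_{n(s)}(y)-\nabla f_{n(r)}(x)|\le\big(n(s)-n(r)\big)\|\nabla\phi\|_\infty+2M
$$
and that $n(s)-n(r)\le1+\log_b(r/s)$.
\end{proof}

From now on $C$ denotes the constant of this proposition.

\section{A lower bound for second differences}

The arguments of this section are adapted from \cite{He}. Condition $\mathcal H$ is used only in the next lemma.

\begin{lem}\label{rough}
For each unit vector $e\in\R^d$ there are $x\in\R^d$ and $t>0$ such that $|\Delta^2_{te}f(x)|>Mt^2$.
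\end{lem}

\begin{proof}
Suppose not, and let $g(t)=f(te)$. The continuous functions $g(t)+Mt^2/2$ and $g(t)-Mt^2/2$ are then convex and concave respectively. So the one-sided derivatives of $g$ exist and coincide. Differentiating $g(t)=\phi(te)+g(bt)/b$ at $0$ gives $D_e\phi(0)=0$.

By condition $\mathcal H$, after changing the sign of $\phi$ if necessary, $\phi(te)\ge0$ for all $t$ and $\phi(t_0e)>0$ for some $t_0$. Then $g\ge0=g(0)$, so $g'(0)=0$. This contradicts the inequality $g(b^{-n}t_0)\ge b^{-n}\phi(t_0e)$, which holds for all $n\ge0$.
\end{proof}

Almost periodicity carries this second difference to every location, and \eqref{split} carries it to every scale.

\begin{prop}\label{second}
There is $0<\varepsilon<1$ with the following property. For every $x\in\R^d$, $0<r\le1$ and unit vector $e$, there are a number $0<t\le r/2$ and a ball $B'\subset B(x,r/2)$ of radius at least $\varepsilon r$ such that
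$$
|\Delta^2_{te}f(y)|\ge\varepsilon r\qquad\text{for all }y\in B'.
$$
\end{prop}

\begin{proof}
The function $e\mapsto\sup_{x,t}\big(|\Delta^2_{te}f(x)|-Mt^2\big)$ is lower semicontinuous on the unit sphere, and positive by Lemma \ref{rough}. So there is $0<\eta<1$ such that, for each $e$, some $x_e\in\R^d$ and $t_e>0$ satisfy
$$
|\Delta^2_{t_ee}f(x_e)|\ge Mt_e^2+9\eta .
$$
Note that $Mt_e^2\le4\|f\|_\infty$.

The translate $f_n(\cdot+z)$ depends continuously, in the uniform norm, on the point $(z,bz,\dots,b^{n-1}z)$ of the compact torus $(\R^d/\Z^d)^n$. Since $f_n\to f$ uniformly, the translates of $f$ form a totally bounded set. Hence there is $L\ge1$ such that every translate of $f$ is within $\eta$ of some $f(\cdot+\tau)$ with $|\tau|\le L$. We enlarge $L$ so that $t_e\le L$ for all $e$. We also choose $0<\rho\le1$ such that $|f(y)-f(y')|\le\eta$ whenever $|y-y'|\le\rho$.

Given $x$, $r$ and $e$, take $n\ge1$ with $4L\le b^nr<4Lb$. Approximating the translate $f(\cdot+x_e-b^nx)$ as above, we find $z\in B(b^nx,L)$ with $\|f(\cdot+z)-f(\cdot+x_e)\|_\infty\le\eta$. Therefore
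$$
|\Delta^2_{t_ee}f|\ge Mt_e^2+\eta\qquad\text{on }B(z,\rho).
$$
Let $t=b^{-n}t_e\le r/2$ and $B'=B(b^{-n}z,b^{-n}\rho)\subset B(x,r/2)$. For $y\in B'$, \eqref{split} gives
$$
|\Delta^2_{te}f(y)|\ge b^{-n}|\Delta^2_{t_ee}f(b^ny)|-Mb^nt^2\ge b^{-n}\eta .
$$
So we may take $\varepsilon=\min\{\eta,\rho\}/(4Lb)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

With $\varepsilon$ as in Proposition \ref{second}, put
$$
c=\frac{\varepsilon^{d+1}}{16},\qquad \delta_0=\frac{\varepsilon^{d+1}}{8dC},\qquad T=T(\delta)=C\big(1+\log(1/\delta)\big).
$$
The main point in the next statement is that $c$ does not depend on $\delta$.

\begin{prop}\label{push}
Let $0<\delta\le\delta_0$, let $B=B(x,r)$ with $r\le1$, and let $e\in\R^d$ be a unit vector. Then the set
$$
S=\big\{y\in B:\ e\cdot\big(V(y,\delta r)-V(x,r)\big)\ge c\big\}
$$
satisfies $m_d(S)\ge(c/T)\,m_d(B)$.
\end{prop}

\begin{proof}
Let $w(y)=\A_{\delta r}f(y)-y\cdot V(x,r)$ and $u=D_ew$, so that $S=\{y\in B:u(y)\ge c\}$. Write $\langle\cdot\rangle$ for the mean over $B$. Since $\nabla$ commutes with $\A_r$ on $C^1$ functions, \eqref{grad} and \eqref{approx} give
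\begin{equation}\label{mean}
|\langle u\rangle|=\big|e\cdot\nabla\A_r(\A_{\delta r}f-f)(x)\big|\le dC\delta\le2c .
\end{equation}
Take $t$ and $B'$ from Proposition \ref{second}. For $y\in B'$, by \eqref{approx} again,
$$
\frac{\varepsilon r}{2}\le\varepsilon r-4C\delta r\le|\Delta^2_{te}w(y)|\le\int_{-t}^t|u(y+\sigma e)|\,d\sigma .
$$
Integrate over $B'$. Since $B'+\sigma e\subset B$ for $|\sigma|\le t$, and $2t\le r$, we obtain
\begin{equation}\label{L1}
\langle|u|\rangle\ge\varepsilon^{d+1}/2=8c .
\end{equation}
By \eqref{mean} and \eqref{L1}, the positive part $u^+=(|u|+u)/2$ has mean at least $2c$. On the other hand, $u^+\le c+T\,\mathbf 1_S$ on $B$ by \eqref{log}. Taking means finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Applying \eqref{taylor} to $h$ and $-h$ gives $|\Delta^2_hf|\le2C|h|$ for $|h|\le1$. As $f$ is bounded, $f\in\Lambda_*(\R^d)$. If $f$ were differentiable at $x$, its second differences on triples of points of $B(x,r)$ would be uniformly $o(r)$ as $r\to0$. Proposition \ref{second} excludes this.
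\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
By \eqref{taylor}, the set in the statement is contained in the union of the closed sets
$$
E_R=\{x:\ |e\cdot V(x,r)|\le R\ \text{ for }0<r\le1\},\qquad R=1,2,\dots
$$
Fix $R$ and an integer $k$ with $kc>2R+C$. Let $x\in E_R$ and $0<r\le1$. Applying Proposition \ref{push} $k$ times in succession, with the same $e$ and with $\delta=\delta_0$, we reach a point $y\in B(x,2r)$ such that
$$
e\cdot V(y,\delta_0^kr)\ge-R+kc>R+C .
$$
By \eqref{log}, the ball $B(y,\delta_0^kr)\subset B(x,3r)$ misses $E_R$. Since $k$ does not depend on $r$, $x$ is not a density point of $E_R$. Lebesgue's density theorem gives $m_d(E_R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Choose $B(x_0,2r_0)\subset Q$ with $r_0\le1$. Fix $0<\delta\le\delta_0$ and put $r_j=\delta^jr_0$. We construct families $\F_j$ of disjoint balls of radius $2r_j$, starting from $\F_0=\{B(x_0,2r_0)\}$.

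Given $B(x,2r_j)\in\F_j$, let $v=V(x,r_j)$ and choose a unit vector $e$ with $v=-|v|e$. Let $S\subset B(x,r_j)$ be the corresponding set of Proposition \ref{push}, and let $Y$ be a maximal $5r_{j+1}$-separated subset of $S$. The successors of $B(x,2r_j)$ are the balls $B(y,2r_{j+1})$, $y\in Y$. They are disjoint and lie in $B(x,2r_j)$. The concentric balls of radius $5r_{j+1}$ cover $S$, so the successors have total volume at least
$$
(2/5)^dm_d(S)\ge5^{-d}(c/T)\,m_d\big(B(x,2r_j)\big).
$$
By Lemma \ref{cantor}, the limit set $E\subset Q$ satisfies
\begin{equation}\label{dim}
\Dim E\ge d-\frac{\log(5^dT/c)}{\log(1/\delta)} .
\end{equation}

For $y\in Y$, the vector $v'=V(y,r_{j+1})$ satisfies $|v'-v|\le T$ by \eqref{log}, and $v\cdot(v'-v)\le-c|v|$ by the definition of $S$. Lemma \ref{inward} and induction show that
$$
|V(x,r_j)|\le R:=\max\{|V(x_0,r_0)|,\ 2T^2/c\}
$$
whenever $B(x,2r_j)\in\F_j$. By \eqref{log}, $|V(z,s)|\le R+T$ for all $z\in E$ and $0<s\le r_0$. Hence $E\subset\D(f)$ by \eqref{taylor}. Since $T=C(1+\log(1/\delta))$, the right side of \eqref{dim} tends to $d$ as $\delta\to0$.
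\end{proof}

\section{Weakly quasiregular gradients. Proof of Theorem \ref{harm}}

Let $F$ be as in Theorem \ref{harm}. Write $G=\nabla F$, $K=N(d+1)\gamma^2$ and $C_0=N\sqrt{d+1}$. Since $(HF)e=\nabla(e\cdot G)$, and $y$ varies by a factor $N$ in $W(P)$, \eqref{wqr} implies
\begin{equation}\label{wqr2}
\int_{W(P)}y\|DG\|^2\le K\int_{W(P)}y|\nabla(e\cdot G)|^2
\end{equation}
for every cube $P$ and unit vector $e$. Let $z_P$ be the centre of the top face of $W(P)$, and let $G_P=G(z_P)$. By the mean value inequality,
\begin{equation}\label{osc}
|G-G_P|\le C_0\,\kappa(l(P))\qquad\text{on }W(P).
\end{equation}
The $N$-adic subcubes of $Q$ of generation $n$ are those obtained by dividing each side of $Q$ into $N^n$ equal parts. The next lemma plays the role of Proposition \ref{push}.

\begin{lem}\label{stop}
There is $\lambda_0=\lambda_0(d,N,\gamma)\ge C_0$ with the following property. Let $Q$ be a cube with $m_d(\D(\nabla F)\cap Q)=0$, let $\lambda\ge\lambda_0$ and $A>\lambda\,\kappa(l(Q))$, and let $e\in\R^{d+1}$ be a unit vector. Then $Q$ has finitely many $N$-adic subcubes $P$, with disjoint interiors and total volume at least $m_d(Q)/(40K)$, such that
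\begin{enumerate}
\item $l(P)\le N^{-\lambda/C_0}\,l(Q)$,
\item $|G-G_Q|\le2A$ on $P\times[l(P),l(Q)]$,
\item $e\cdot(G_P-G_Q)\ge A/(6K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U=(G-G_Q)/A$, and let $\cS$ be the family of maximal $N$-adic subcubes $P$ of $Q$ with $|U(z_P)|>1$. By \eqref{osc}, $U(z_P)$ changes by at most $C_0/\lambda\le1$ from one generation to the next. Also, $|U|\le2$ on $W(R)$ for every $N$-adic cube $R$ which is not contained in a member of $\cS$. So all members of $\cS$ satisfy 1 and 2. Moreover, the points of $Q$ not covered by $\cS$ belong to $\D(\nabla F)$, so $\cS$ covers almost all of $Q$.

The test function is
$$
w=Ku(2+u)-|U|^2,\qquad\text{where }u=e\cdot U .
$$
As $U$ is harmonic, the Laplacian of $w$ is $\Delta w=2K|\nabla u|^2-2\|DU\|^2$. By \eqref{wqr2}, $y\Delta w$ has nonnegative integral over every box $W(R)$.

For $n\ge1$, let $\cS_n$ be the partition of $Q$ formed by the members of $\cS$ of generation at most $n$ and the cubes of generation $n$ not contained in them. Put
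$$
\Omega=\bigcup_{P\in\cS_n}P\times[l(P),l(Q)] .
$$
This is the union of the nonoverlapping boxes $W(R)$, where $R$ runs over the $N$-adic cubes which strictly contain a member of $\cS_n$. On $\Omega$ we have $|U|\le2$ and $y\|DU\|\le1/\lambda$, so $y|\nabla w|\le10K/\lambda$. The vertical part of $\partial\Omega$ lies in the union of the sets $\partial P\times[0,l(P)]$, $P\in\cS_n\cup\{Q\}$. Thus $\partial\Omega$ has area at most $(2+4d)\,m_d(Q)$. Green's formula for $y$ and $w$ reads
$$
0\le\int_\Omega y\Delta w=\int_{\partial\Omega}y\,\partial_\nu w-\int_Qw(x,l(Q))\,dx+\sum_{P\in\cS_n}\int_Pw(x,l(P))\,dx .
$$
On each of the horizontal faces appearing here, $w$ is within $10K\sqrt d/\lambda$ of its value at the centre, and $w(z_Q)=0$. Hence, if $\lambda_0$ is large enough in terms of $d$ and $K$,
$$
\sum_{P\in\cS_n}w(z_P)\,m_d(P)\ge-\tfrac14\,m_d(Q).
$$
The numbers $w(z_P)$ are uniformly bounded and $\cS$ covers almost all of $Q$. Letting $n\to\infty$, we get the same inequality for $\cS$.

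Every $P\in\cS$ has $1<|U(z_P)|\le2$, and in particular $w(z_P)\le8K$. If 3 fails for $P$, then $-2\le u(z_P)<1/(6K)$, so $w(z_P)\le\frac12-1=-\frac12$. Let $\theta$ be the proportion of $Q$ covered by the members of $\cS$ which satisfy 3. We have shown that $8K\theta-\frac12(1-\theta)\ge-\frac14$. Hence $\theta\ge1/(32K+2)>1/(40K)$, and finitely many of these cubes suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harm}]
Passing to a subcube, we may assume that $\kappa(l(Q_0))<\infty$. Then $G$ is nontangentially bounded at every point of $\D(\nabla F)$. The local Fatou theorem \cite[Chapter VII, Theorem 3]{St} states that a harmonic function in $\R^{d+1}_+$ has a nontangential limit at almost every point where it is nontangentially bounded. So if $m_d(\D(\nabla F)\cap Q_0)>0$, then $m_d(\D_0(\nabla F)\cap Q_0)>0$ and both parts hold. Assume therefore that $m_d(\D(\nabla F)\cap Q_0)=0$.

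Fix $\lambda\ge\lambda_0$ and put
$$
\delta=N^{-\lambda/C_0}\le\frac1N,\qquad A_j=\lambda\,\kappa\big(N^{-j}l(Q_0)\big)+\frac1{j+1}.
$$
The sequence $A_j$ decreases to a limit $A_\infty$, and $\sum A_j=\infty$. Start from $\F_0=\{Q_0\}$. To obtain $\F_{j+1}$, apply Lemma \ref{stop} to each $Q\in\F_j$, with $A=A_j$ and a unit vector $e$ such that $G_Q=-|G_Q|e$. This is allowed because, by induction, $l(Q)\le\delta^jl(Q_0)\le N^{-j}l(Q_0)$. By Lemma \ref{cantor}, the limit set $E$ satisfies
\begin{equation}\label{dim2}
\Dim E\ge d-\frac{C_0\log(40K)}{\lambda\log N}.
\end{equation}

Each $x\in E$ lies in a nested sequence of cubes $Q_j\in\F_j$. Lemma \ref{inward}, with $A_j/(6K)$ and $2A_j$ in place of $c$ and $T$, gives
$$
|G_{Q_{j+1}}|\le\max\Big\{|G_{Q_j}|-\frac{A_j}{12K},\ 48KA_j\Big\}.
$$
Fix $J$. Since $\sum A_j=\infty$ and $A_j\le A_J$ for $j\ge J$, the numbers $|G_{Q_j}|$ are at most $48KA_J$ for all large $j$. Letting $J\to\infty$ and using property 2 in Lemma \ref{stop}, we conclude that
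$$
\limsup_{y\to0}|G(x,y)|\le(48K+2)A_\infty .
$$
Thus $E\subset\D(\nabla F)$. In the little Bloch case $A_\infty=0$, so $E\subset\D_0(\nabla F)$. Both parts follow by letting $\lambda\to\infty$ in \eqref{dim2}.
\end{proof}

\section{Remarks and questions}

\begin{enumerate}
\item Part 3 of Theorem \ref{main} holds for every periodic $\phi\in C^2(\R^d)$, whether or not it satisfies condition $\mathcal H$. To see this, let $X$ be the subspace of vectors $a\in\R^d$ for which $a\cdot V$ is bounded on $\R^d\times(0,1]$. If $X=\R^d$, every point is slow by \eqref{taylor}, so assume that $X\ne\R^d$.

Suppose that the conclusion of Lemma \ref{rough} fails for a unit vector $e$. On each line parallel to $e$, the convexity argument of that lemma shows that $f$ has an $M$-Lipschitz derivative. Hence $|D_ef|\le2\|f\|_\infty+M/2$, and $e\in X$ by \eqref{taylor}. So the conclusion of Lemma \ref{rough} holds for all unit vectors of $X^\perp$. Propositions \ref{second} and \ref{push} then hold for these vectors, with the same proofs. The construction in part 3, applied to the orthogonal projection of $V$ on $X^\perp$, keeps this projection bounded on $E$. The projection on $X$ is bounded by definition.

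\item It is asked in \cite{DLN2} whether the method extends to the series $\sum\varepsilon_nb^{-n}\phi(b^nx)$ with $\varepsilon_n\to0$. The proof of Proposition \ref{second} relies on the exact self-similarity in \eqref{split}, and we do not settle this question. For which sequences $(\varepsilon_n)$ does an analogue of Proposition \ref{push} hold, with a gain $c$ depending on the scale?
\end{enumerate}

\end{document}
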